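\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ov}{\mathcal{O}^{\rm vir}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\chr}{{\rm ch}^{\rm rep}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}

\title{A proof of decomposition squared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove the squared decomposition of quantum K theory conjectured by Gu, Pei, and Zhang and by Sharpe and Zhang, for every finite gerbe over a smooth projective variety. The group may be nonabelian, the gerbe need not be banded, and the base need not be Fano or have a gauged linear sigma model. We also determine the weight of each universe in correlation functions and include Chern-Simons levels pulled back from the base. An example shows that the conjecture can fail when the base is an orbifold.
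\end{abstract}

\section{Introduction}

A two-dimensional sigma model on a gerbe has a one-form symmetry, and is equivalent to a sigma model on a disjoint union of spaces, called universes \cite{HHPSA}. For banded gerbes, the resulting prediction for Gromov-Witten theory is a theorem \cite{AJT,TT2}.

Quantum K theory \cite{Giv,Lee} arises one dimension higher, as the OPE ring of Wilson lines wrapped on a circle. Gu, Pei, and Zhang \cite{GPZ} observed that the circle supplies a second multiplicity, so that a $\Z_\ell$ gerbe should yield $\ell^2$ universes. Sharpe and Zhang \cite{SZ} extended this to a quotient $[X/G]$ with any finite trivially-acting subgroup $K$, and conjectured that
\begin{equation}\label{eq:conj}
{\rm QK}([X/G]) \;=\; {\rm QK}\Bigl(\,\coprod_{[g]}\Bigl[\frac{X\times\hat K_g}{C(g)/K_g}\Bigr]_\omega\Bigr).
\end{equation}
Here $[g]$ runs over the conjugacy classes of $G$ contained in $K$, $C(g)$ is the centralizer, $K_g=K\cap C(g)$, $\hat K_g$ is its set of irreducible representations, and $\omega$ is a flat $B$ field.

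The evidence in \cite{SZ} consists of orbifold partition functions and Coulomb branch equations. On the mathematical side, the classical ring of $BK$ is governed by the Drinfeld double \cite{KP}, there are ring presentations for toric stacks \cite{GW,MZ}, and Tseng \cite{Tseng} has computed some genus zero K-theoretic invariants of root gerbes. More recently, \cite{HMSZ} verified the conjecture for $B\Z_\ell$ and extended it conjecturally to twisted quantum K theory; see \cite[section 4]{CSZ} for a recent account. We are not aware of a proof over a general base, even for $K=\Z_2$.

In this paper we prove (\ref{eq:conj}) for every finite gerbe over a smooth projective variety. We also go beyond it in three ways:
\begin{itemize}
\item The isomorphism preserves correlation functions, once each universe is given an explicit weight. This fixes the twisted partition functions at every genus.
\item The result holds at every Ruan-Zhang level pulled back from the base.
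\item The hypothesis on the base cannot simply be dropped, as (\ref{eq:conj}) fails for $[\PP^2/D_4]$.
\end{itemize}

In cohomology, invariants of a gerbe and of its base differ by a count of lifts of maps. In K theory there are also contributions from automorphisms of stable maps, and the natural identification of state spaces does not respect the product. We show that these contributions can be absorbed into a Novikov-dependent linear redefinition of the operators, after which only the count of lifts remains. The idea of isolating the part of a curve on which an automorphism acts trivially, and treating the rest as an insertion, is due to Givental and Tonita \cite{GT}; see \cite{ToTs} for orbifolds. The final character sum follows the pattern of \cite{AJT,TT2}.

We begin in section~\ref{sect:state} by defining both sides of (\ref{eq:conj}) and stating the theorem, which we prove in section~\ref{sect:proof}. In section~\ref{sect:ex} we turn to examples, levels, and the counterexample. In appendix~\ref{app} we check that the ring does not depend on a convention made in its definition.

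\section{Statement}\label{sect:state}

Throughout, $Y$ is a smooth complex projective variety, $K$ is a finite group, and $\X\to Y$ is a $K$-gerbe, meaning a stack which is \'etale-locally $Y\times BK$. We write $\KK(-)$ for topological $K^0$ with complex coefficients. The Novikov ring $\Lambda$ consists of power series in $q^\beta$, for effective $\beta\in H_2(Y,\Z)$, and $\Lambda_+$ is the ideal of series with no constant term. Degrees are measured with a fixed ample class.

\subsection{Quantum K theory of the gerbe}

Let $I$ be the inertia stack of $\X$, whose points are pairs $(y,g)$ with $g\in K$. The order $r$ of $g$ is locally constant on $I$, and $\iota:I\to I$ inverts $g$. The state space is $\KK(I)\otimes\Lambda$, and $1$ denotes the structure sheaf of the sector $g=1$.

Let $\M_n(\beta)$ be the stack of genus zero twisted stable maps to $\X$ of degree $\beta$, with sections of the marked gerbes \cite{AGV}. Each marked point $p_i$ has an order $r_i$, an evaluation map $\ev_i$ to $I$, and an orbifold cotangent line $\cL_i$. With $[r]_x=1+x+\cdots+x^{r-1}$, define
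\begin{equation}\label{eq:def}
\langle a_1,a_2,a_3\rangle_\X=\sum_\beta q^\beta\,\chi\Bigl(\M_3(\beta),\,\Ov\otimes\bigotimes_{i=1}^3\ev_i^*a_i\otimes[r_i]_{\cL_i}\Bigr).
\end{equation}
Topological classes are inserted after pushing the algebraic factors forward to the smooth stack $I^3$.

The section at $p_i$ has automorphism group $\mu_{r_i}$, which acts on both $\ev_i^*a_i$ and $\cL_i$. Each eigencomponent of $a_i$ therefore contributes together with exactly one term of $[r_i]_{\cL_i}$. Without this factor one would see only the K theory of the rigidified inertia stack, as in \cite{ToTs}, which is too small to hold $\ell^2$ universes.

In degree zero, (\ref{eq:def}) is the Euler characteristic of the product of the three pullbacks to the double inertia stack. In particular $\langle a,b,1\rangle_\X$ reduces modulo $\Lambda_+$ to the nondegenerate pairing $\chi(I,a\otimes\iota^*b)$. Hence
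\begin{equation}\label{eq:prod}
\langle a\star b,c,1\rangle_\X=\langle a,b,c\rangle_\X
\end{equation}
defines a commutative product with unit $1$, and we denote the result by ${\rm QK}(\X)$. Associativity is not assumed; it will follow from the theorem. For trivial $K$ this is the usual small quantum K ring, and at $q=0$ it is the full orbifold K ring of \cite{JKK}.

A quantum deformation of that ring was introduced by M.~Zhang \cite{MZ}, and we claim no novelty for the definition. We have not compared conventions with \cite{MZ}, and we use no result from it.

\subsection{The universes}

For $h\in K$, let $K_h$ be its centralizer in $K$. The fiber of $I\to Y$ is $\coprod_{[h]}BK_h$, so the irreducible bundles on it are labelled by pairs $([h],\rho)$, with $\rho$ an irreducible representation of $K_h$. These pairs also label the irreducible representations of the Drinfeld double of $K$. As the point of $Y$ varies, they sweep out a finite \'etale cover
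\begin{equation}
\nu:\hat Y\longrightarrow Y .
\end{equation}
Locally on $\hat Y$, the bundle $\rho$ extends to a flat family, uniquely up to a flat line bundle. The obstruction to a global family is a class $\omega\in H^2(\hat Y,\C^\times)$.

Thus $(\hat Y,\omega)$ is the two-dimensional decomposition \cite{HHPSA,TT1} applied to $I$ in place of $\X$. If $\X=[X/G]$ and $G/K$ acts freely, then $I=\coprod_{[g]}[X/C(g)]$, and $(\hat Y,\omega)$ is the target on the right of (\ref{eq:conj}).

We will only need $\omega$ on spheres. Given $f:S^2\to Y$, trivialize $f^*\X$ on two hemispheres. The trivializations differ by a loop of automorphisms of $BK$, that is, by an element $z_f$ of the center of $K$. We choose its sign so that lifts of $f$ to $\X$ over the thrice-punctured sphere form the groupoid
\begin{equation}\label{eq:lifts}
\bigl[\{(g_1,g_2,g_3)\in K^3 : g_1g_2g_3=z_f\}/K\bigr].
\end{equation}
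Along the equator, the two flat families extending $\rho$ differ by the scalar monodromy $\rho(z_f)^{\pm1}$. We choose the sign of $\omega$ so that the lift $\hat f:S^2\to\hat Y$ through $([h],\rho)$ has
\begin{equation}\label{eq:omega}
\omega(\hat f)=\rho(z_f)^{-1}.
\end{equation}
This choice is immaterial, since the involution $\rho\mapsto\rho^*$ of $\hat Y$ inverts $\omega$.

The universes are the connected components $U$ of $\hat Y$. We give $U$ the weight
\begin{equation}\label{eq:weight}
m_U=\left(\frac{\dim\rho}{|K_h|}\right)^2,
\end{equation}
which is the same at all of its points, and we set
\begin{equation}\label{eq:dual}
\langle b_1,b_2,b_3\rangle_{\hat Y}=\sum_U m_U\sum_{\hat\beta\in H_2(U,\Z)}\omega(\hat\beta)\,q^{\nu_*\hat\beta}\,\chi\Bigl(\overline M_{0,3}(U,\hat\beta),\,\Ov\otimes\bigotimes_i\ev_i^*b_i\Bigr).
\end{equation}
The weights cancel from the analogue of (\ref{eq:prod}). The ring ${\rm QK}(\hat Y,\omega)$ so defined is therefore the product of the usual rings ${\rm QK}(U)$, with Novikov variables specialized as $q^{\hat\beta}\mapsto\omega(\hat\beta)q^{\nu_*\hat\beta}$.

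Finally, we compare the state spaces. The orbifold Chern character $\chr$ identifies $\KK(I)$ with the even cohomology of the inertia stack of $I$ \cite{AR}. This is $H^{\rm even}(Y,\mathcal R)$, where $\mathcal R$ is the local system of conjugation-invariant functions $\alpha(g,h)$ of commuting pairs. Here $g$ labels the point of $I$, and $h$ is the automorphism whose trace is taken. The Fourier transform
\begin{equation}\label{eq:fourier}
\hat\alpha(h,\rho)=\frac1{\dim\rho}\sum_{g\in K_h}\alpha(g,h)\,{\rm Tr}\,\rho(g)
\end{equation}
is an isomorphism $\mathcal R\cong\nu_*\C$. It induces an isomorphism $\FF:\KK(I)\to\KK(\hat Y)$ with $\FF(1)=1$.

\subsection{Main result}

\begin{theorem}
For every finite gerbe $\X$ over a smooth projective variety, there is an isomorphism of $\Lambda$-algebras
\begin{equation}
\Psi:{\rm QK}(\X)\longrightarrow{\rm QK}(\hat Y,\omega),\qquad \Psi\equiv\FF \mod\Lambda_+,
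\end{equation}
such that $\langle a,b,c\rangle_\X=\langle\Psi a,\Psi b,\Psi c\rangle_{\hat Y}$ for all $a,b,c$.
\end{theorem}

In particular, ${\rm QK}(\X)$ is a Frobenius algebra, and defines a two-dimensional topological field theory. Multiplying a Frobenius trace by $m$ multiplies the genus $\mathsf g$ partition function by $m^{1-\mathsf g}$, so
\begin{equation}
Z_{\mathsf g}(\X)=\sum_U\left(\frac{|K_h|}{\dim\rho}\right)^{2\mathsf g-2}Z_{\mathsf g}(U,\omega).
\end{equation}
As a consistency check, for $Y$ a point this is the Verlinde formula of three-dimensional $K$ gauge theory \cite{DW}.

\section{Quantum K theory via stable map computations}\label{sect:proof}

\subsection{Quick review of twisted stable maps}\label{sect:review}

We use four standard facts. Write $M=\overline M_{0,3}(Y,\beta)$.

\paragraph{(a) Local structure.}
Let $\fM$ be the stack of three-pointed genus zero prestable curves, and $\fM^{\rm tw}$ the stack of twisted curves with sections of the marked gerbes. Near a twisted curve with nodes $e$ of orders $r_e$, the stack $\fM^{\rm tw}$ has the local form \cite{Ols}
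\begin{equation}\label{eq:local}
\Bigl[\{s_e^{r_e}=t_e\}\Big/\prod_e\mu_{r_e}\Bigr]\times\prod_i B\mu_{r_i}
\end{equation}
over $\fM$, where $t_e$ smooths the coarse node. The elements of $\prod_e\mu_{r_e}$ are called ghost automorphisms.

Since $\X\to Y$ is \'etale, so is $\M_3(\beta)\to M\times_\fM\fM^{\rm tw}$, and the relative obstruction theories agree. The fiber over $(f,\cC)$ is the groupoid of representable lifts $\tilde f:\cC\to\X$ of $f$. By flat base change \cite{Lee}, $\Ov$ on $\M_3(\beta)$ is the pullback of $\Ov$ on $M$.

\paragraph{(b) Lifts.}
Given a stable map $f:C\to Y$, choose a map $S^2\to C$ which collapses one circle onto each node. Near a node or marked point the gerbe is trivial, and lifts are $K$-bundles. A bundle whose monodromy around the corresponding circle has order $r$ extends uniquely, as a representable map, over a twisted point of order $r$. Hence the union, over all choices of orders, of the groupoids of representable lifts of $f$ is (\ref{eq:lifts}).

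\paragraph{(c) Legs.}
A three-pointed genus zero curve has a unique central component, the one which survives stabilization. The $i$th \emph{leg} is the chain joining it to $p_i$. A node on this leg has a \emph{type} $\delta=(\gamma,r)$, where $r=r(\delta)$ is its order and $\gamma\neq0$ is the class of the part of the curve that it cuts off along with $p_i$. By stability, the degree of $\gamma$ strictly increases as one moves from $p_i$ to the center, so each type occurs at most once on each leg.

The maps with a node of type $\delta$ on leg $i$ form the zero locus of a section of a line bundle, which we denote $x_{i,\delta}^{-1}$. Locally that section is $s_e$. We use the same notation on $\M_2(\gamma)$ for nodes separating the two marked points. The gluing map
\[
{\rm gl}:\M_2(\gamma)\times_{I_r}\M_3(\beta-\gamma)\longrightarrow\M_3(\beta),
\]
where $I_r\subset I$ is the part of order $r$, is a $\mu_r$-gerbe over the zero locus \cite[section 5]{AGV}. The splitting axiom of \cite{Lee} for $Y$, pulled back by (a), gives
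\begin{equation}\label{eq:glue}
(1-x_{i,\delta})\,\Ov={\rm gl}_*\Delta^!(\Ov\boxtimes\Ov),\qquad {\rm gl}^*x_{i,\delta}=\cL_+\cL_- .
\end{equation}
Here $\Delta=({\rm id},\iota):I\to I\times I$, and $\cL_\pm$ are the cotangent lines at the node.

Since $\overline M_{0,3}$ is a point, the coarse cotangent line at $p_i$ is the line bundle of the divisor on which leg $i$ has a node. In the present notation,
\begin{equation}\label{eq:psi}
\cL_i^{r_i}=\prod_\delta x_{i,\delta}^{-r(\delta)} .
\end{equation}

\paragraph{(d) Riemann-Roch.}
Let $Z$ be a proper Deligne-Mumford stack with a perfect obstruction theory, which embeds in a smooth proper one.\footnote{This holds for quotient stacks with projective coarse space \cite{Kresch}, hence for the stacks of maps used here \cite{AGOT}. The stack $\M'$ of section~\ref{sect:tails} is also such a quotient: it has the same coarse space as $\M$, and its map to $M\times I^J\times\prod B\C^\times$, defined by the line bundles $\cL_i$ and $x_{i,\delta}$, is representable.}
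The virtual Kawasaki formula \cite{Ton}, which we use with topological insertions as in \cite{GT}, reads
\begin{equation}\label{eq:krr}
\chi(Z,\Ov\otimes V)=\int_{[IZ]^{\rm vir}}\chr(V)\,\mathcal T_Z,\qquad
\mathcal T_Z=\frac{{\rm td}(T^{\rm fix})}{\chr\bigl(\lambda_{-1}(T^{\rm mov})^\vee\bigr)} .
\end{equation}
Here $T^{\rm fix}$ and $T^{\rm mov}$ are the fixed and moving parts of the virtual tangent bundle on the inertia stack $IZ$, and $[IZ]^{\rm vir}$ is defined by the fixed part of the obstruction theory.

\subsection{Modifying the legs}

Let $\theta_r$ and $\phi_r$ be Laurent polynomials in $x$ such that
\begin{equation}\label{eq:cond}
\theta_r\equiv[r]_x \mod (x^r-1),\qquad \phi_r(1)=1 .
\end{equation}
For $J\subset\{1,2,3\}$, define $\langle a_1,a_2,a_3\rangle^J$ by replacing $[r_i]_{\cL_i}$ in (\ref{eq:def}), for each $i\in J$, with
\begin{equation}
\Theta_i=\theta_{r_i}(\cL_i)\prod_\delta\phi_{r(\delta)}(x_{i,\delta}).
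\end{equation}

\begin{lemma}\label{lem:leg}
There is a $\Lambda$-linear operator $A\equiv 1$ mod $\Lambda_+$, independent of $J$, such that $\langle a_1,a_2,a_3\rangle^J$ is obtained from $\langle a_1,a_2,a_3\rangle$ by replacing $a_i$ with $Aa_i$ for each $i\in J$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first leg, in the presence of an arbitrary class $\Xi$ built from $\ev_j^*a_j$, $\cL_j$, and $x_{j,\delta}$ for $j=2,3$. Under gluing along the first leg, $\Xi$ pulls back to the same class on the factor $\M_3(\beta-\gamma)$.

For $\ba=\sum_k b_kx^k$ in the $q$-adic completion of $\KK(I)[x^{\pm1}]\otimes\Lambda$, put $\ba(\cL_1)=\sum_k\ev_1^*b_k\otimes\cL_1^k$ and
\[
\lambda(\ba)=\sum_\beta q^\beta\chi\bigl(\M_3(\beta),\Ov\otimes\ba(\cL_1)\otimes\Xi\bigr).
\]
Let $\lambda_\phi(\ba)$ be the same sum with the extra factor $\prod_\delta\phi(x_{1,\delta})$, where we suppress the subscript $r(\delta)$. We must show that $\lambda_\phi(a\theta_r)=\lambda\bigl((Aa)[r]_x\bigr)$, for an operator $A$ which does not depend on $\Xi$.

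First, we remove $\phi$. Choose a total order on types which refines the degree of $\gamma$, and expand
\[
\prod_\delta\phi(x_{1,\delta})=1+\sum_\delta\bigl(\phi(x_{1,\delta})-1\bigr)\prod_{\delta'<\delta}\phi(x_{1,\delta'}).
\]
Since $\phi_r(1)=1$, we can write $\phi_r-1=(1-x)\sum_k c_{r,k}x^k$, and then apply (\ref{eq:glue}) to the term $\delta$. A node of type $\delta'<\delta$ can only lie between $p_1$ and the node of type $\delta$, so $x_{1,\delta'}$ pulls back from $\M_2(\gamma)$. The projection formula now gives
\begin{equation}\label{eq:T}
\lambda_\phi(\ba)=\lambda(\ba+T_\phi\ba),
\end{equation}
where
\[
T_\phi\ba=\sum_{\delta=(\gamma,r)}\sum_k q^\gamma c_{r,k}\,x^k\,(\iota\circ\ev_2)_*\Bigl(\Ov\otimes\ba(\cL_1)\otimes\cL_2^k\otimes\prod_{\delta'<\delta}\phi(x_{1,\delta'})\Bigr),
\]
and the pushforward is from the part of $\M_2(\gamma)$ with $r_2=r$. The operator $T_\phi$ is independent of $\Xi$, and it raises the order in $q$.

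Next, we reduce the powers of $x$. Apply (\ref{eq:T}) to the particular choice $\phi_r=x^{\mp r}$. By (\ref{eq:psi}), this gives
\[
\lambda(x^{\pm r}\ba)=\lambda(\ba+T_\pm\ba),
\]
where $T_\pm$ again raises the order in $q$. So inside $\lambda$ we may replace any $\ba$ by its remainder modulo $x^r-1$, at the cost of a term of higher order. Iterating, we obtain
\[
\lambda_\phi(a\theta_r)=\lambda\Bigl(\sum_{k=0}^{r-1}b_kx^k\Bigr),
\]
with each $b_k$ linear in $a$ and independent of $\Xi$. By (\ref{eq:cond}), $b_k\equiv a$ mod $\Lambda_+$.

Finally, decompose any class as $b=\sum_{k=0}^{r-1}b^{(k)}$, where $\ev_1^*b^{(k)}\otimes\cL_1^k$ is invariant under the group $\mu_r$ of automorphisms of the section at $p_1$. This group acts trivially on $\Ov$ and $\Xi$, so for $0\le k<r$,
\[
\lambda(bx^k)=\lambda(b^{(k)}x^k)=\lambda\bigl(b^{(k)}[r]_x\bigr).
\]
The operator $Aa=\sum_k b_k^{(k)}$ has the required properties.
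\end{proof}

We now choose $\theta_r$ and $\phi_r$ to act as projectors. Fix a bound on the degree. Only finitely many moduli stacks then occur, and their automorphisms act on $\cL_i$ and $x_{i,\delta}$ by finitely many roots of unity. By polynomial interpolation we can arrange that, to arbitrarily high order,
\begin{equation}\label{eq:proj}
\theta_r=r,\quad\phi_r=\frac{r}{[r]_x}\quad\text{near }x=1,\qquad\qquad
\theta_r=\phi_r=0\quad\text{near }x=\zeta,
\end{equation}
for each $\zeta\neq1$ which is one of those roots or an $r$th root of unity. Conditions (\ref{eq:cond}) then hold.

By (\ref{eq:krr}), the modified correlators do not depend on the interpolation once its order is high enough. Since $A$ is determined by $\langle Aa,b,1\rangle=\langle a,b,1\rangle^{\{1\}}$, the operators obtained for different bounds are compatible, and they define a single invertible operator $A_\X$ over $\Lambda$.

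The same construction applies to each universe, with trivial group and $r=1$. After specializing Novikov variables, it gives an invertible operator $A_{\hat Y}$ for the correlators (\ref{eq:dual}).

\subsection{Removing the tails}\label{sect:tails}

From now on we consider two cases:
\begin{equation}\label{eq:cases}
J=\{1,2,3\},\qquad\text{or}\qquad J=\{1,2\}\ \text{ and }\ a_3=1 .
\end{equation}
Let $\M=\M_3(\beta)$ in the first case, and let $\M$ be the part of $\M_3(\beta)$ with $r_3=1$ in the second.

The \emph{spine} $\mathcal S$ of a curve is the union of the central component and the legs $i\in J$. Nodes on these legs are \emph{inner}, and all other nodes are \emph{outer}. The rest of the curve consists of trees attached to the spine, which we call \emph{tails}. In both cases, no tail carries a twisted marked point.

\begin{lemma}\label{lem:tail}
Let $\tilde f:\cC\to\X$ be a point of $\M$, lying over $f:C\to Y$.
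\begin{enumerate}
\item The order of an outer node depends only on the restriction of $f$ to the subcurve which that node cuts off from the spine.
\item Let $\tilde\sigma$ be an automorphism of $\cC$ over $Y$ which is the identity on $\mathcal S$. Then every automorphism of $\tilde f|_{\mathcal S}$ extends uniquely to an isomorphism $\tilde f\circ\tilde\sigma\cong\tilde f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subcurve $T$ cut off by an outer node has no twisted marked point. By (b), the monodromy at the node is therefore $z_{f|T}^{\pm1}$, which proves the first claim.

For the second, $\tilde f\circ\tilde\sigma$ and $\tilde f$ lift the same map to $Y$, so the local isomorphisms between them form a finite \'etale cover of $\cC$. A cover of a rational component which has trivial monodromy at all but one point is trivial. Working inward from the ends of a tail, we see that the cover is trivial on the whole tail. Hence a section over $\mathcal S$ extends uniquely to $\cC$.
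\end{proof}

Let $\fM'\subset\fM^{\rm tw}$ be the open substack on which the outer nodes, and any marked point outside $J$, are untwisted. Put $P=M\times_\fM\fM'$. Forgetting the orbifold structure at outer nodes, and evaluating at the points in $J$, gives a map
\[
\M\longrightarrow P\times I^J .
\]
Consider an automorphism of a point of $\M$ which this map sends to the identity. It consists of a ghost automorphism $\tilde\sigma$ at the outer nodes and an isomorphism $\tilde f\circ\tilde\sigma\cong\tilde f$. That isomorphism is trivial at $p_1$, and hence on all of $\mathcal S$. By lemma~\ref{lem:tail}, the group of such automorphisms is exactly $\prod_{e\ \rm outer}\mu_{r_e}$.

Let $\M'$ be the relative coarse moduli space of this map \cite[theorem 3.1]{AOV}, obtained locally by dividing out that group. In the chart (\ref{eq:local}), this replaces $s_e$ by $t_e$ at each outer node. It follows that:
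\begin{itemize}
\item $\M'$ is proper, and \'etale over $P$. Its fiber over a point of $P$ is the groupoid of representable lifts, with the outer orders prescribed by lemma~\ref{lem:tail}.
\item The map $\M\to\M'$ is flat, and pushes $\mathcal O$ forward to $\mathcal O$. The class $\Ov$ is pulled back from $\M'$, and so are $\ev_i^*a_i$ and $\Theta_i$ for $i\in J$.
\end{itemize}
We may therefore compute $\langle a_1,a_2,a_3\rangle^J_\X$ on $\M'$, with the obstruction theory relative to $\fM'$ pulled back from $M$. Since $\fM'\to\fM$ takes roots only at inner nodes and marked points,
\begin{equation}\label{eq:tangent}
T^{\rm vir}_{\M'}=T^{\rm vir}_M+\sum_{i\in J}\sum_\delta\bigl(x_{i,\delta}^{-1}-x_{i,\delta}^{-r(\delta)}\bigr).
\end{equation}

\subsection{Counting lifts}

\begin{lemma}\label{lem:count}
With the choice (\ref{eq:proj}), in both of the cases (\ref{eq:cases}),
\begin{equation}\label{eq:compare}
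\langle a_1,a_2,a_3\rangle^J_\X=\langle\FF a_1,\FF a_2,\FF a_3\rangle^J_{\hat Y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H\subset IM$ be the open and closed substack of pairs $(f,\sigma)$ for which $\sigma$ acts trivially on the line bundles of the boundary divisors of the legs $i\in J$. This says exactly that $\sigma$ is the identity on the spine. Indeed, $\sigma$ fixes three points of the central component, and so is the identity there. If it is the identity on one side of an inner node and acts trivially on the smoothing parameter, then on the next component it fixes two points and a tangent vector at one of them, and so is the identity there too. The converse is clear.

Similarly, let $H'\subset I\M'$ be the open and closed substack on which the automorphism acts trivially on $\cL_i$ and on all $x_{i,\delta}$, for $i\in J$. An automorphism of a point of $P$ is determined by $\sigma$ and its action on these line bundles. Hence $H'$ is \'etale over $H\times_M P$, and the map $\pi:H'\to H$ is flat, proper, and quasi-finite.

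Apply (\ref{eq:krr}) to $\M'$. By (\ref{eq:proj}), the integrand vanishes off $H'$. On $H'$, the extra terms in (\ref{eq:tangent}) are fixed by the automorphism, and they form the tangent complex of $\pi$. So the moving parts for $\M'$ and $M$ agree, and $[H']^{\rm vir}=\pi^*[H]^{\rm vir}$ by functoriality of virtual pullback \cite{Man}. For a line bundle $x$ with Chern character also written $x$,
\[
{\rm td}(x^{-1}-x^{-r})=\frac{1-x^r}{r(1-x)}=\frac{[r]_x}{r},
\]
and this cancels $\phi_r(x)$. Writing $\alpha_i=\chr(a_i)$, we find that the coefficient of $q^\beta$ on the left of (\ref{eq:compare}) is
\begin{equation}\label{eq:head}
\int_{\pi^*[H]^{\rm vir}}\pi^*\mathcal T_M\,\prod_{i\in J}r_i\,\ev_i^*\alpha_i .
\end{equation}

The classes $\alpha_i$ come from a finite cover of $Y$, the coarse space of the inertia stack of $I$. Pushing (\ref{eq:head}) forward to $H$ therefore amounts to applying a map of local systems $\bigotimes_{i\in J}\ev_i^*\mathcal R\to\C$, given by a weighted count of the fiber of $\pi$. We compute this map at a point $(f,\sigma)$.

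Let $\tilde f:\cC\to\X$ be a representable lift of $f$. By the first part of lemma~\ref{lem:tail}, $\sigma$ preserves the orders of the nodes, so it lifts to an automorphism $\tilde\sigma$ of $\cC$ which is the identity on $\mathcal S$. This lift is unique up to ghost automorphisms at outer nodes, and those have been divided out in $\M'$. The automorphisms in $H'$ lying over $\sigma$ are thus the isomorphisms $\tilde f\circ\tilde\sigma\cong\tilde f$. By the second part of the lemma, applied to $\tilde\sigma$ and to the identity, these correspond to automorphisms $h$ of the lift $\tilde f$ itself, with the same values at the points $p_i$, $i\in J$.

By (b), the fiber therefore consists of tuples $(g_1,g_2,g_3,h)$, modulo conjugation, with $g_1g_2g_3=z_f$ and $g_i\in K_h$. As for multiplicities, each root stack in (\ref{eq:local}) has degree one, and each $B\mu_{r_i}$ has degree $1/r_i$, which cancels the factor $r_i$ in (\ref{eq:head}). The count is
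\begin{equation}\label{eq:count}
\sum_{[h]}\frac1{|K_h|}\sum_{\substack{g_1,g_2,g_3\in K_h\\ g_1g_2g_3=z_f}}\ \prod_{i=1}^3\alpha_i(g_i,h).
\end{equation}
This covers the second case of (\ref{eq:cases}) as well, where $\alpha_3(g,h)=\delta_{g,1}$.

The element $\sum_g\alpha_i(g,h)\,g$ is central in $\C[K_h]$, and acts on $\rho$ by the scalar $\hat\alpha_i(h,\rho)$. The coefficient of $z$ in any $u\in\C[K_h]$ is $|K_h|^{-1}\sum_\rho\dim\rho\,{\rm Tr}\,\rho(uz^{-1})$. Hence (\ref{eq:count}) equals
\begin{equation}\label{eq:char}
\sum_{[h]}\sum_\rho\left(\frac{\dim\rho}{|K_h|}\right)^2\rho(z_f)^{-1}\prod_{i=1}^3\hat\alpha_i(h,\rho).
\end{equation}

Now consider the right side of (\ref{eq:compare}). Genus zero curves are simply connected, so the stable maps to $\hat Y$ lying over $\beta$ form the finite \'etale cover $M\times_Y\hat Y$ of $M$, with the pulled-back obstruction theory. For $r=1$, the functions (\ref{eq:proj}) simply restrict (\ref{eq:krr}) to $H\times_Y\hat Y$. Pushing forward to $H$ sums over the lifts of $f$ to $\hat Y$, with the weights (\ref{eq:weight}) and phases (\ref{eq:omega}), which gives (\ref{eq:char}) again. Both sides of (\ref{eq:compare}) are thus the same integral against $\mathcal T_M\cap[H]^{\rm vir}$.
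\end{proof}

\subsection{Proof of the theorem}

Define
\begin{equation}
\Psi=A_{\hat Y}\,\FF\,A_\X^{-1}.
\end{equation}
This is invertible, and reduces to $\FF$ modulo $\Lambda_+$. By lemmas~\ref{lem:leg} and~\ref{lem:count}, the two cases (\ref{eq:cases}) give respectively
\begin{equation}
\langle a,b,c\rangle_\X=\langle\Psi a,\Psi b,\Psi c\rangle_{\hat Y},\qquad
\langle a,b,1\rangle_\X=\langle\Psi a,\Psi b,1\rangle_{\hat Y}.
\end{equation}
Setting $c=1$ and $b=\Psi^{-1}(1)$, and using nondegeneracy, we find $\Psi(1)=1$. Moreover,
\[
\langle\Psi(a\star b),\Psi c,1\rangle_{\hat Y}=\langle a\star b,c,1\rangle_\X=\langle a,b,c\rangle_\X=\langle\Psi a\star\Psi b,\Psi c,1\rangle_{\hat Y}
\]
for all $c$, so $\Psi(a\star b)=\Psi a\star\Psi b$. The ring ${\rm QK}(\hat Y,\omega)$ is associative \cite{Giv,Lee}, and hence so is ${\rm QK}(\X)$. \qed

\section{Examples and extensions}\label{sect:ex}

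\subsection{Banded gerbes}

Suppose that $\X$ is banded, with characteristic class $w\in H^2(Y,Z(K))$. Then $\hat Y$ is a trivial cover, and $z_f=w(\beta)$ for a suitable sign convention. The theorem becomes
\begin{equation}\label{eq:banded}
{\rm QK}(\X)\;\cong\;\prod_{[h]}\ \prod_{\rho\in\hat K_h}{\rm QK}(Y)\Big|_{q^\beta\,\mapsto\,\rho(w(\beta))^{-1}q^\beta}.
\end{equation}
For abelian $K$ there are $|K|^2$ factors, each of weight $|K|^{-2}$. This covers the gerbes on Grassmannians and flag manifolds of \cite[section 4]{SZ}.

As a consistency check, recall that ${\rm QK}(\PP^{n-1})$ has the single relation $u^n=q$, where $u=1-\mathcal O(-1)$ \cite{BM}. For a $\Z_\ell$ gerbe of class $m$, equation (\ref{eq:banded}) gives $\ell$ copies of
\begin{equation}
\Lambda[u,\zeta]/(u^n-q\zeta^m,\ \zeta^\ell-1),
\end{equation}
which agrees with the Coulomb branch equations of \cite{GPZ,SZ}.

The quantum corrections in $\Psi$ are necessary. Take $\X=\PP^1_{[2,2]}$, and let $\xi$ be the square root of $\mathcal O_{\PP^1}(-1)$, in the untwisted sector. Consider $\langle\xi,\xi,c\rangle$ and $\langle\xi^2,1,c\rangle$ in degree one. Invariance under the generic stabilizer leaves only those $c$ pulled back from $\PP^1$, for which no power of $\cL_3$ appears. Forgetting $p_1$ then shows that both correlators vanish, because $\xi$ and $\xi^2$ have no cohomology on the curves of $\M_2(1)$. Hence $\xi\star\xi=\xi^2+O(q^2)$. On the other hand, in each universe $\FF(\xi)=\pm(1-u/2)$ and $u\star u=\pm q$, so
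\begin{equation}
\FF(\xi)\star\FF(\xi)=\FF(\xi^2)\pm q/4 .
\end{equation}
Thus $\FF$ is not a ring homomorphism.

\subsection{Nonabelian example}

Let $K=\mathbb H$ be the group of eight unit quaternions, and take a banded gerbe with class $w\in H^2(Y,\Z_2)$. Each of $h=\pm1$ has centralizer $\mathbb H$, with four one-dimensional representations and one two-dimensional representation. Each of the other three conjugacy classes has centralizer $\Z_4$. We find 22 copies of ${\rm QK}(Y)$:
\begin{itemize}
\item eight of weight $1/64$ and six of weight $1/16$, with $q$ unchanged;
\item eight of weight $1/16$, with $q^\beta\mapsto(-1)^{w(\beta)}q^\beta$.
\end{itemize}
The total matches the count in \cite[section 3.6]{SZ}. As a further check, each of the two groups has total weight $1/2$. The classes with $w(\beta)\neq0$ therefore cancel from $\langle1,1,1\rangle_\X$, as they must, since such maps have no lift with untwisted marked points.

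\subsection{Nonbanded example}

Let $\X=[X/\mathbb H]$, where $\langle i\rangle\cong\Z_4$ acts trivially and the quotient $\Z_2$ acts freely on a smooth projective variety $X$. Put $Y=X/\Z_2$. The monodromy acts on the sixteen pairs $(h,\rho)$ by inversion, with four fixed points and six free orbits. Every sphere in $Y$ lifts to $X$, where the gerbe is trivial, so $z_f=1$. Hence
\begin{equation}
{\rm QK}(\X)\cong{\rm QK}(X)^{\times6}\times{\rm QK}(Y)^{\times4},
\end{equation}
with all weights $1/16$, and with the Novikov variables of $X$ specialized to those of $Y$. This promotes the partition function computation of \cite[section 3.2]{SZ} to an isomorphism of rings.

\subsection{More general levels}

For a vector bundle $E$ on $Y$ and an integer $k$, the Ruan-Zhang level structure \cite{RZ} multiplies $\Ov$ by $(\det R\Gamma(C,f^*E))^{-k}$. Its relation to Chern-Simons terms is described in \cite{HMSZ}. The theorem holds for any product of such twistings, with $E$ pulled back to $\X$ on one side and to $\hat Y$ on the other.

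To see this, note that the line bundle is pulled back from $M$, so in lemma~\ref{lem:count} it only multiplies $\mathcal T_M$ by the same class on both sides. Under gluing it factorizes, up to a factor $(\det E)^k$ at the node, which in lemma~\ref{lem:leg} is absorbed into $T_\phi$. The degree zero pairing is multiplied by the invertible class $(\det E)^{-k}$, and so stays nondegenerate. The rest of the proof is unchanged, with associativity on $\hat Y$ supplied by \cite{RZ}.

On $\PP^{n-1}_{[\ell,\ldots,\ell]}$, the pullback of $\mathcal O(1)$ has gauge charge $\ell$. These twistings therefore shift the Chern-Simons level by multiples of $\ell^2$, which is the case in which \cite[section 4.6]{SZ} finds $\ell^2$ copies of the Coulomb branch equations.

\subsection{Orbifold bases}

Conjecture (\ref{eq:conj}) does not require $G/K$ to act freely, and in that generality it is false. Let the eight-element dihedral group $D_4$ act on $\PP^2$ through $D_4/\Z_2=\Z_2\times\Z_2$, by sign changes of the coordinates. The trivially-acting subgroup is the center. As in \cite[section 3.1]{SZ}, the right side of (\ref{eq:conj}) consists of two copies of $[\PP^2/\Z_2\times\Z_2]$ without discrete torsion and two copies with it.

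We compare ranks over $\Lambda$. For either group $G$, the space $\KK(I[\PP^2/G])$ is a sum, over conjugacy classes of commuting pairs, of the invariant cohomology of the common fixed locus. Each fixed locus is a disjoint union of coordinate subspaces, with total Betti number three. The centralizer acts trivially on its cohomology, since it acts through the diagonal torus. Thus the rank is three times the number of conjugacy classes of commuting pairs.

There are $22$ such classes for $D_4$, and $16$ for $\Z_2\times\Z_2$. The left side of (\ref{eq:conj}) has rank $66$, whereas on the right the two universes without discrete torsion already have rank $96$. The two sides differ, whatever meaning is given to the other two universes. The discrepancy comes from the fixed points of $G/K$, where elements outside $K$ can also occur as holonomies around the circle.

\section{Conclusions}

In this paper we have shown that the small quantum K ring of any finite gerbe over a smooth projective variety decomposes as predicted in \cite{GPZ,SZ}. The universes are obtained by applying two-dimensional decomposition to the inertia stack, and their weights are those of three-dimensional $K$ gauge theory. The isomorphism is a Fourier transform, corrected by operators built from two-pointed stable maps.

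We have not treated big quantum K theory, Euler characteristics over higher-genus moduli spaces, or levels which are not pulled back from the base, where anomalies are expected to change the number of universes. For orbifold bases we have shown that (\ref{eq:conj}) must be modified, but we have not determined its replacement. We leave these questions for future work.

\appendix

\section{Dependence on conventions}\label{app}

In (\ref{eq:def}) we used the exponents $0,\ldots,r-1$ for the cotangent line. One could use other representatives modulo $r$, such as $0,-1,\ldots,1-r$. This replaces $[r]_x$ by some $\theta_r$ satisfying (\ref{eq:cond}), so by lemma~\ref{lem:leg} with $\phi_r=1$, the new correlators are $\langle Aa,Ab,Ac\rangle_\X$.

Let $\star'$ be the product which they define through (\ref{eq:prod}), and put $v=A(1)$. This is invertible, since $v\equiv1$ mod $\Lambda_+$. Associativity of $\star$ and nondegeneracy of the pairing give
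\[
v\star A(a\star'b)=Aa\star Ab .
\]
Hence $a\mapsto v^{-1}\star Aa$ is an isomorphism from the new ring to ${\rm QK}(\X)$.

\end{document}
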